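\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\prym}{\mathscr{P}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\End}{End}

\title{Prym varieties of coverings of elliptic curves of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $d\geq2$, the Prym map of primitive simple coverings of degree $d$ of elliptic curves with $r\geq 8$ branch points is generically injective. For $r=6$ it is dominant and we compute its degree. The map is injective for $r\geq 12d$, and a bound linear in $d$ cannot be avoided.
\end{abstract}

\maketitle

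\section{Introduction}

The Prym--Torelli problem asks whether a covering of curves is determined by its polarized Prym variety. For double coverings of an elliptic curve with $r\geq 6$ branch points, Marcucci and Naranjo proved that the Prym map is generically injective (see \cite{MN}). Later Ikeda \cite{Ik} showed that it is injective, and Naranjo and Ortega \cite{NO} that it is an embedding, over a base curve of any positive genus. Less is known for coverings of elliptic curves of degree $d\geq3$. Kanev proved that the Prym map is dominant for $r=6$ and $d\leq4$ (see \cite{K1,K2}), and its differential is studied in \cite{FT}. Len, Molcho and Nabijou \cite{LMN} give an algorithm for the degree of equidimensional Prym maps, and carry it out when $d=2$ or the base has genus at least $2$.

This paper treats all degrees. Let $\m{R}^d_{1,r}$ be the moduli space of primitive simple coverings of degree $d$ of elliptic curves with $r$ branch points, and let $\delta=(1,\ldots,1,d)$ (the definitions are in Section \ref{sec:notation}). For $r\leq4$ the fibres of the Prym map have positive dimension, by a count of parameters. Our first result gives its degree in all the other cases.

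\begin{theorem}\label{theo:generic}
For every $d\geq 2$ the Prym map
\[
\prym\colon \m{R}^d_{1,r}\longrightarrow \m{A}^\delta_{\frac r2}
\]
is generically injective if $r\geq 8$. If $r=6$ it is dominant, of degree $1$ for $d=2$ and of degree
\[
\frac{d^2(2d-3)}{6}\prod_{p\mid d,\ p\ \mathrm{prime}}\Bigl(1-\frac1{p^2}\Bigr)=4,\ 10,\ 28,\ \ldots\qquad\text{for } d=3,4,5,\ldots
\]
\end{theorem}

In view of the case $d=2$, one would like $\prym$ to be injective as soon as $r$ exceeds an absolute constant. This is false, and the right order of magnitude is linear in $d$.

\begin{theorem}\label{theo:global}
Let $d\geq3$. The Prym map on $\m{R}^d_{1,r}$ is
\begin{enumerate}
\item injective if $r\geq 12d$;
\item injective if $d=3$ and $r\geq8$;
\item not injective if $d\geq 8$ is even and $r=2d-4$.
\end{enumerate}
\end{theorem}

By Theorem \ref{theo:generic} the bound for $d=3$ is optimal. For $d\geq4$ we do not determine the optimal bound, and we do not expect the constant $12$ to be sharp.

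In Section \ref{sec:schottky} we compute the degree for $r=6$ by restricting the Schottky form to a modular curve. In Section \ref{sec:generic} we pass from $r-2$ to $r$ by letting two branch points collide, as in \cite{MP} and \cite{MN}. For $d\geq3$ the initial map is not birational, and Lemma \ref{lemma:difference} is needed to separate its sheets. Section \ref{sec:global} contains the injectivity results. As in \cite{NO} we start from the base locus of the polarization. We do not describe this locus for $d\geq4$, and use instead a form of the reducibility property behind Weil's proof of the Torelli theorem \cite{We}. The counterexamples are in Section \ref{sec:example}.

\section{Notation and preliminaries}\label{sec:notation}

All varieties are complex. We use the following notation and facts.
\begin{itemize}
\item Let $\pi\colon X\to E$ be a covering of degree $d$ of a curve of genus $1$ by a smooth connected curve of genus $g=\frac r2+1$. It is \emph{primitive} if it is surjective on $H_1(-,\Z)$, and \emph{simple} if each fibre has at least $d-1$ points. Isomorphisms of coverings act on both curves. The space $\m{R}^d_{1,r}$ is irreducible (see \cite{GK}) of dimension $r$. Local coordinates are given by $E$ and the branch points modulo translation. Non-simple coverings of the same genus depend on fewer parameters.
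\item The monodromy group of a primitive simple covering is the symmetric group, since the transpositions in it generate a transitive subgroup. In particular there is no field strictly between $\C(E)$ and $\C(X)$.
\item For $r\geq6$ the general $X$ is not hyperelliptic, because a hyperelliptic involution descends to a map $z\mapsto c-z$ preserving the branch divisor.
\item For $\pi$ primitive, $\pi^*$ embeds $E$ in $(J,\Theta)$, the Jacobian of $X$. The complementary abelian subvariety is $P=\ker\pi_*$, and $\Theta$ induces on it a polarization $L$ of type $\delta$. We have $P\cap E=E[d]=K(L)$ and $J/E=P/K(L)=\hat P$ (see \cite{K1} and \cite[Section 12.1]{BL}). Conversely, a codimension one abelian subvariety $P\subset J$ of type $\delta$ defines a primitive covering $X\to J/P$ of degree $d$.
\item For $\pi\in\m{R}^d_{1,r}$ the curve $X\times_EX$ is the union of the diagonal and a smooth irreducible curve $\Gamma$. We set $\phi\colon\Gamma\to P$, $(x,y)\mapsto x-y$, and we call $\bar\phi$ its composition with $P\to\hat P$. The curve $\phi(\Gamma)$ contains $0$ and generates $P$.
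\item Consider a family of stable curves over a disc with smooth general fibre $X_t$. The vanishing cycles $\delta_\nu$ span a primitive sublattice $W$ of $H=H_1(X_t,\Z)$. The generalized Jacobian of the special fibre has first homology $W^\perp$. The character group $H/W^\perp$ of its torus is the first homology of the dual graph, and the monodromy defines on it the quadratic form $\sum\ell_\nu\langle\,\cdot\,,\delta_\nu\rangle^2$ with $\ell_\nu>0$. If only one component $C$ of the normalization has positive genus, the extension class attached to a circuit of the graph has the form $p-q\in J(C)$. Homomorphisms over the punctured disc extend to the semiabelian limits \cite[I.2.7]{FC}.
\end{itemize}

\begin{lemma}\label{lemma:torsion}
The curves of genus $k\geq2$ having two distinct points with torsion difference form countably many families of dimension at most $2k-1$.
\end{lemma}
\begin{proof}
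Such a curve has a map to $\PP^1$ totally ramified over $0$ and $\infty$. There are at most $2k$ further branch points, on which $\C^*$ acts.
\end{proof}

\section{The Schottky form}\label{sec:schottky}

In this section we prove Theorem \ref{theo:generic} for $r=6$. The Schottky form $F$ is a Siegel modular form of weight $8$ on $\HH_4$ whose divisor is the closure of the Jacobian locus, with multiplicity one (see \cite{Ig}). It vanishes to order exactly one along the boundary \cite[p.~369]{Mu2}, that is
\[
F\begin{pmatrix}t&{}^tw\\ w&Z\end{pmatrix}=F_1(Z,w)\,e^{2\pi it}+O(e^{4\pi it}),\qquad F_1\not\equiv0 .
\]

Fix a very general $(P,L)\in\m{A}_3^\delta$, so that $\End(P)=\Z$. A principally polarized fourfold containing $(P,L)$ is the quotient of $E\times P$ by the graph of an antisymplectic isomorphism $E[d]\to K(L)$, for some elliptic curve $E$. These fourfolds, with their subvariety $P$, are therefore parametrized by the modular curve $Y(d)=\Gamma(d)\backslash\HH_1$. Explicitly, if $P=\C^3/(\Z^3+Z\operatorname{diag}(d,1,1)\Z^3)$ and $E=\C/(\Z+\lambda\Z)$, the period matrix is
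\[
\tau(\lambda,Z)=\begin{pmatrix}\lambda/d&{}^tv\\ v&Z\end{pmatrix},\qquad {}^tv=(1/d,0,0).
\]
The only proper non-zero abelian subvarieties are $E$ and $P$, so none of these fourfolds is a polarized product. By the Torelli theorem, the primitive coverings with Prym variety $P$ correspond bijectively to the zeros on $Y(d)$ of
\[
f_Z(\lambda):=F(\tau(\lambda,Z)).
\]
Since $\dim\m{A}^\delta_3=6$, all these coverings are simple and have non-hyperelliptic source. The function $f_Z$ is a modular form of weight $8$ for $\Gamma(d)$, because the Hodge line of the fourfold is that of $E$ tensored with a constant line.

\begin{lemma}
The form $f_Z$ has a simple zero at each cusp, and its zeros on $Y(d)$ are simple.
\end{lemma}
\begin{proof}
Changes of symplectic basis of $H_1(P,\Z)$ induce the whole group $SL_2(\Z/d)$ on $K(L)$. So it is enough to consider the cusp $i\infty$, with local parameter $e^{2\pi i\lambda/d}$, and to show that $F_1(Z,v)\neq0$. Otherwise the boundary point $(Z,v)$ is a limit of Jacobians. Then the extension of $A=\C^3/(\Z^3+Z\Z^3)$ by $\C^*$ with class $v$ is the generalized Jacobian of a stable curve. As $A$ is isogenous to $P$, it is simple. Hence $A=J(C)$ and the point $v$, which has order $d$, is of the form $p-q$. By Lemma \ref{lemma:torsion} this does not happen for very general $P$.

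At the Jacobian of a non-hyperelliptic curve the Jacobian locus in $\HH_4$ is smooth, and $\sum_{0\leq i\leq j\leq 3}(\partial F/\partial\tau_{ij})\,\omega_i\omega_j$ is the quadric containing the canonical curve. This quadric is not divisible by $\omega_0$, so the differential of $(\lambda,Z)\mapsto f_Z(\lambda)$ does not vanish at such a point. The second assertion follows from Sard's theorem, applied to the projection of the zero set to $\HH_3$.
\end{proof}

Let $\mu$ be the index of the image of $\Gamma(d)$ in $PSL_2(\Z)$. The curve $Y(d)$ has $\mu/d$ cusps and no elliptic points, and a form of weight $8$ has $8\mu/12$ zeros on its compactification. Therefore
\[
\deg\prym=\mu\Bigl(\frac23-\frac1d\Bigr).
\]
Since $\mu=6$ for $d=2$ and $\mu=\frac12d^3\prod_{p\mid d}(1-p^{-2})$ for $d\geq3$, this is the stated formula.

\section{Proof of the generic Torelli theorem}\label{sec:generic}

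We first show that the curve $\bar\phi(\Gamma)$ distinguishes the coverings with a given Prym variety. Objects attached to a second covering $\pi'$ carry a prime.

\begin{lemma}\label{lemma:difference}
Let $r\geq6$ and let $\pi\in\m{R}^d_{1,r}$ be general. Then $\bar\phi$ is birational onto its image. If $\pi'\in\m{R}^d_{1,r}$ has the same Prym variety, $X'$ is not hyperelliptic, and $\bar\phi'(\Gamma')=\bar\phi(\Gamma)$, then $\pi'\simeq\pi$.
\end{lemma}
\begin{proof}
The map $\phi$ sends the $r$ diagonal points of $\Gamma$ to $0$ and is injective elsewhere. Thus $0$ is the only point where $\phi(\Gamma)$ has several branches, and the same holds for $\phi'(\Gamma')$. No non-zero translation can carry $\phi(\Gamma)$ to itself or to $\phi'(\Gamma')$. Hence $\bar\phi$ is birational onto its image and $\phi'(\Gamma')=\phi(\Gamma)$. The resulting isomorphism $\Gamma'\to\Gamma$ commutes with the exchange of factors, so it has the form $(a,b)\mapsto(\xi(a,b),\xi(b,a))$. For $d=2$ we are done.

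Let $d\geq3$. The ordered triples $(a,b,c)$ of distinct points in a fibre of $\pi'$ form an irreducible curve. From $(a-b)+(b-c)+(c-a)=0$ we get
\begin{equation}\label{eq:triangle}
\xi(a,b)+\xi(b,c)+\xi(c,a)\sim\xi(b,a)+\xi(c,b)+\xi(a,c).
\end{equation}
If these divisors are always equal, then $\xi(a,b)=\xi(c,b)$ identically or $\xi(a,b)=\xi(a,c)$ identically. So $\xi$ factors through a projection $\Gamma'\to X'$. The induced map $X'\to X$ is an isomorphism, since the genera agree, and it sends fibres to fibres.

Otherwise the two divisors are, in general, distinct fibres of a map $f\colon X\to\PP^1$ of degree $3$. This map is independent of the triple, because $X$ has finitely many trigonal pencils. The two fibres move and have the same image under $\pi_*$. Hence $t\mapsto\pi_*f^*t$ factors through a map $\nu\colon\PP^1\to\PP^1$ of degree at least $2$. The image of $(\pi,\nu f)$ has degree at most $3$ over $\PP^1$, so it is not birational to $X$. As $\pi$ has no intermediate field, $\nu f=f_E\pi$ for a map $f_E\colon E\to\PP^1$ of degree at most $3$. On the other hand $f$ does not factor through $\pi$, so $(\pi,f)$ is birational onto its image. It follows that $\deg f_E=3$ and that $X$ is the normalization of the fibred product of $f_E$ and $\nu$.

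Consequently the branch divisor of $\pi$ consists of whole reduced fibres of $f_E$ and of points in its finitely many non-reduced fibres. Pencils of degree $3$ on $E$ depend on $2$ parameters modulo translation. So the branch divisor depends on at most $2+\frac r3<r-1$ parameters, and $\pi$ is not general.
\end{proof}

We now prove by induction that for $r\geq6$ the map $\prym$ is generically finite and the very general Prym variety has $\End(P)=\Z$. For $r=6$ this follows from Section \ref{sec:schottky}. The induction step will also give generic injectivity for $r\geq8$.

Let $r\geq8$ and let $\pi_0\colon X_0\to E_0$ be very general in $\m{R}^d_{1,r-2}$. Its Prym variety $P_0$ has $\End(P_0)=\Z$ and moves in a family of dimension $r-2=2\dim P_0$. Counting parameters, we find:
\begin{itemize}
\item[(i)] there are finitely many primitive coverings with Prym variety $P_0$, all simple and with non-hyperelliptic source;
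\item[(ii)] $P_0$ is not isogenous to the Jacobian of a curve as in Lemma \ref{lemma:torsion}.
\end{itemize}
Choose $(x,y)\in\Gamma_0$ very general. Let $X_\infty$ be the nodal curve obtained from $X_0$ by gluing $x$ to $y$, and let $\pi_\infty\colon X_\infty\to E_0$ be the induced finite map. Its deformations are parametrized by a polydisc $\m{U}$ of dimension $r$. The coordinates are those of $\m{R}^d_{1,r-2}$ together with $b$ and $t$, where $\zeta^2=(z-b)^2-t$ is the equation of the covering near the node.

For $t\neq0$ the vanishing cycle $\alpha$ lies in $H_1(P,\Z)$. Since $\pi_0$ is primitive, so does some cycle $\beta$ with $\langle\alpha,\beta\rangle=1$. We get an orthogonal decomposition
\[
H_1(P,\Z)=H_1(P_0,\Z)\oplus(\Z\alpha+\Z\beta).
\]
The limit $P_\infty$ of $P$ at the centre of $\m{U}$ is the extension of $P_0$ by $\C^*$ with class $\bar\phi_0(x,y)$. This class is not torsion, so $\End(P_\infty)=\Z$. By specialization, $\End(P)=\Z$ for the very general $P$. Write the period matrix of $P$ as $\left(\begin{smallmatrix}Z&w\\{}^tw&s\end{smallmatrix}\right)$ according to the decomposition. The map
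\[
\Psi:=(Z,w,e^{2\pi is})
\]
is holomorphic on $\m{U}$, and $e^{2\pi is}$ is a unit times $t$. On $t=0$ the matrix $Z$ is the period matrix of $P_0$ and $w$ represents $\bar\phi_0(x,y)$. Hence $\Psi$ is an immersion at the centre, and we may assume it injective. In particular $\prym$ is generically finite.

Suppose that $\prym$ is not generically injective. Take a general algebraic arc through the centre of $\m{U}$. After a finite base change we get, over a punctured disc, families $\pi$ and $\pi'$ of non-isomorphic coverings and a polarized isomorphism $\gamma\colon P\to P'$, with $\pi$ tending to $\pi_\infty$. We may assume that $X'$ and $E'$ have stable limits $X'_\infty$ and $E'_0$. Through $\gamma$ we have an orthogonal, monodromy invariant decomposition
\[
H_1(X',\Z)=(\Z\alpha+\Z\beta)\oplus H'',
\]
where $H''$ contains $H_1(P_0,\Z)\oplus H_1(E',\Z)$ with finite index.

\begin{lemma}
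The curve $E'_0$ is smooth.
\end{lemma}
\begin{proof}
Otherwise let $\epsilon\in H_1(E',\Z)\subset H''$ be the vanishing cycle of $E'$. Then $W=\Z\alpha+\Z\epsilon$ for the family $X'$. The abelian part of $J(X'_\infty)$ is isogenous to $P_0$, hence it is the Jacobian of a single component $C$. The basis $\kappa_1,\kappa_2$ of the character group dual to $\alpha,\epsilon$ is orthogonal for the monodromy form. Thus $\kappa_2$ is not a sum of two non-zero lattice vectors with non-negative product. Every integral cycle of a graph is a sum of circuits oriented compatibly with it, so $\kappa_2$ is a circuit. Let $p-q\in J(C)$ be its extension class.

The limit of the norm map is a character $\chi\colon J(X'_\infty)\to\C^*$ which restricts to $d\kappa_2$ on the torus. Hence $d(p-q)=0$. Since $\pi'$ is primitive, some element of $H''$ is sent by $\pi'_*$ to $\epsilon$, and by the projection formula it lies in $W^\perp$. So $\chi$ is surjective on $H_1$ and is not the $d$-th power of a character. Therefore $\kappa_2$ does not extend to $J(X'_\infty)$, that is $p\neq q$. This contradicts (ii).
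\end{proof}

It follows that $\pi'$ extends to $X'_\infty$, since the total space has rational double points and $E'_0$ contains no rational curve. Moreover $W=\Z\alpha$. The abelian part of $J(X'_\infty)$ has homology $H''$, and its only proper non-zero abelian subvarieties are $P_0$ and $E_0'$. So it is not a polarized product, and it is the Jacobian of one component $X_0'$. The induced map $\pi_0'\colon X_0'\to E_0'$ is a primitive covering of degree $d$ with Prym variety $P_0$.

The dual graph of $X'_\infty$ has a single circuit, whose extension class is non-zero. By stability $X'_\infty$ is obtained from $X_0'$ by gluing two points $x',y'$ of a fibre of $\pi_0'$. Comparing the extension classes of $P_\infty\simeq P'_\infty$ we get
\[
\bar\phi_0'(x',y')=\pm\bar\phi_0(x,y).
\]
By (i) and the generality of $(x,y)$, the curves $\bar\phi_0'(\Gamma_0')$ and $\bar\phi_0(\Gamma_0)$ coincide. Lemma \ref{lemma:difference} gives $\pi_0'\simeq\pi_0$ and $\{x',y'\}=\{x,y\}$.

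Thus $\pi'$ is also given by an arc through the centre of $\m{U}$. The limit of $\gamma$ is an automorphism of $P_\infty$, which is the identity after a change of sign. So $\gamma$ is the identity on $\alpha^\perp$ and sends $\beta$ to $\beta+k\alpha$ for some $k\in\Z$. This means that $\Psi(\pi)=\Psi(\pi')$, whence $\pi\simeq\pi'$. This contradiction completes the proof of Theorem \ref{theo:generic}.

\section{Proof of the global Torelli theorem}\label{sec:global}

In this section we prove parts (1) and (2) of Theorem \ref{theo:global}. By a \emph{class} on $X$ we mean an element $v$ of $\pic(X)/\pi^*\pic^0(E)$. We denote by $h(v)$ the minimum of $h^0$ on its representatives, by $K$ the canonical class, and by $u$ the class of a fibre of $\pi$. Then $h(ku)\geq k$ for $k\geq1$. The classes of degree $0$ form $\hat P$.

\begin{lemma}\label{lemma:intrinsic}
The $\hat P$-torsor of classes of degree $g-1$, its involution $b\mapsto K-b$, and the function $h$ on it depend only on $(P,L)$.
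\end{lemma}
\begin{proof}
For $M\in\pic^{g-1}(X)$ let $\theta$ be an equation of $\Theta_M=\{a\in J\mid h^0(M\otimes a)>0\}$, and let $L_M=\m{O}(\Theta_M)|_P$. The map $M\mapsto L_M$ identifies our torsor with the set of line bundles representing $L$, and the involution with $(-1)^*$. As in \cite{Mu1}, the sections $\theta(\,\cdot+e)|_P$ with $e\in E$ span $H^0(P,L_M)$. Indeed their span is non-zero, and it is stable under the theta group because $K(L)\subset E$. By Riemann's singularity theorem $h(M)$ is the multiplicity of $\theta$ along $E$. This is the least multiplicity at $0$ of a section of $L_M$.
\end{proof}

Let $\pi,\pi'\in\m{R}^d_{1,r}$ and let $\gamma\colon P\to P'$ be a polarized isomorphism. We identify the classes of degree $0$, and those of degree $g-1$, on $X$ and on $X'$. In particular a difference $x'-y'$ of points of $X'$ can be added to any class on $X$.

Given an isomorphism $\sigma\colon X\to X'$, identify $J'$ with $J$ and set
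\[
\rho:=\iota-\gamma\colon P\longrightarrow J,
\]
where $\iota$ is the inclusion. The dual $\hat\rho\colon J\to\hat P$ is induced by the map $z\mapsto z-\sigma(z)$, defined up to translation. If $\rho=0$, then $P=P'$ inside $J$ and $\pi\simeq\pi'$. Our aim is to find such a $\sigma$, after possibly replacing $\gamma$ by $-\gamma$. We set $n:=g-1-d$.

\begin{proof}[Proof of Theorem \ref{theo:global}(2)]
Here $n=g-4\geq1$. If $M$ has degree $g-1$ and $h(M)>0$, the bundle $\pi_*M$, of rank $3$ and degree $0$, is not semistable. So either $\pi_*M$ or its dual $\pi_*(\omega_X\otimes M^{-1})$ has a line subbundle of positive degree. Hence the locus $h>0$ is the union of $u+W_n(X)$ and $K-u-W_n(X)$. For a suitable sign of $\gamma$ we get $u+W_n(X)=u'+W_n(X')$.

We claim that $X^{(n)}\to u+W_n(X)$ is birational. Write $\pi_*\omega_X=\m{O}_E\oplus\m{E}$. Since $\pi^*$ is injective, $H^1(\m{E}\otimes\eta)=0$ for all $\eta\in\pic^0(E)$, so the rank $2$ bundle $\m{E}$ is ample. For a general effective divisor $D$ of degree $k\leq n$, the bundle $\m{E}_D=\m{E}\cap\pi_*\omega_X(-D)$ has degree $g-1-k$ and is still ample. Indeed, an ample rank $2$ bundle of degree $e\geq4$ has at most one line subbundle of degree $e-1$ and none of higher degree, and adding a general point to $D$ lowers the degree of that subbundle. As $\pi_*\omega_X(-D)/\m{E}_D=\m{O}_E$, duality gives $h^0(\pi^*\eta(D))=h^0(\eta)$, which proves the claim.

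We obtain a birational map $X^{(n)}\dashrightarrow X'^{(n)}$ compatible with the maps to $\hat P$. By a theorem of Martens (see \cite{Ma,Ra}; it is used in the same way in \cite{NO}), for $n\leq g-2$ such a map is induced by an isomorphism $\sigma\colon X\to X'$. The compatibility says that $\hat\rho=0$.
\end{proof}

From now on $d\geq3$ and $g-1\geq6d$. For a class $v$ on $X$ with $\deg v\leq g-1$ and $h(v)\geq1$ we define
\[
B^\pm(v):=\{x'\in X'\mid h(v\mp(x'-z'))\geq h(v)\text{ for all }z'\in X'\}.
\]
If $b$ has degree $g-1$ we can compute on $X'$. We find that $B^+(b)$ is the set of common base points of the general representatives of $b$ on $X'$, and that $B^-(b)=B^+(K-b)$.

\begin{lemma}\label{lemma:base}
The following hold.
\begin{enumerate}
\item If $D\geq0$, $\deg(v+D)\leq g-1$ and $h(v+D)=h(v)$, then $B^\pm(v)\subset B^\pm(v+D)$.
\item The sets $B^\pm(v)$ are finite. If $x'\notin B^\pm(v)$, then $h(v\mp(x'-z'))=h(v)-1$ for general $z'$.
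\item If $b_1,b_2$ have degree $g-1$, $h(b_i)\geq1$, and $b_1+b_2=K+x'-y'$ with $x'\neq y'$, then $x'\in B^+(b_1)\cup B^+(b_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is clear from the definition. Adding general points of $X$ to a class does not change $h$ as long as the degree is at most $g-1$. This reduces the finiteness of $B^\pm(v)$, and the inequality $h(v+x'-y')\geq h(v)-1$, to degree $g-1$, where both are clear on $X'$. Now (2) follows by semicontinuity. For (3), take general representatives $M_1,M_2$ on $X'$ with $M_1\otimes M_2=\omega_{X'}(x'-y')$. This bundle has the base point $x'$, so one of the $M_i$ does too.
\end{proof}

We call a line bundle \emph{birational} if its sections map $X$ birationally onto its image.

\begin{lemma}\label{lemma:key}
Let $v_1,v_2$ be classes on $X$ with $h(v_i)\geq1$ and $\deg v_1+\deg v_2\leq g-1$. Let $x'\neq y'$ satisfy $x'\notin B^+(v_i)$ and $y'\notin B^-(v_i)$ for $i=1,2$. Then no representative $\m{G}$ of $K-v_1-v_2+x'-y'$ is both base point free and birational.
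\end{lemma}
\begin{proof}
Fix $z'$ such that $h(v_i-x'+z')=h(v_i+y'-z')=h(v_i)-1$ for $i=1,2$. If $h(v_1)>h(v_2)$, replace $(v_1,v_2)$ by $(v_1-z,v_2+z)$ with $z\in X$ general. This lowers $h(v_1)$ by one and preserves $h(v_2)$ and the above equalities. So we may assume $h(v_1)=h(v_2)=m$.

Suppose that $\m{G}$ is base point free and birational. Let $N_i$ be a general representative of $v_i-x'+z'$ and let $n_i=g-1-\deg v_i$. The bundle $\omega_X\otimes N_i^{-1}\otimes\m{G}^{-1}$ is a general representative of $v_{3-i}+y'-z'$. Hence
\[
h^0(\omega_X\otimes N_i^{-1})=n_i+m-1,\qquad h^0(\omega_X\otimes N_i^{-1}\otimes\m{G}^{-1})=m-1.
\]
A general $G\in|\m{G}|$ consists of $n_1+n_2$ distinct points and imposes $n_i$ conditions on $|\omega_X\otimes N_i^{-1}|$. By the uniform position theorem \cite[III.1]{ACGH} any $n_i$ of these points impose independent conditions. Write $G=D_1+D_2$ with $\deg D_i=n_i$, and set $b_i=v_i+D_i$. Then
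\[
h(b_i-x'+z')\leq h^0(N_i(D_i))=m-1<h(b_i)
\]
for both $i$, contrary to Lemma \ref{lemma:base}(3).
\end{proof}

\begin{lemma}\label{lemma:birational}
Let $v$ be a class with $\deg v\leq2g-2-2d$ and $h(v)\geq g-1-2d$. Then all its representatives are birational, and the general ones have the same base divisor.
\end{lemma}
\begin{proof}
As $h(v)>3d$, there is an effective divisor $G_0$ of class $v-3u$. The linear system of any representative $\m{G}$ of $v$ contains $G_0+\pi^*|A|$ for some $A\in\pic^3(E)$. So its base divisor is one of the finitely many subdivisors of $G_0$, and the function field of its image contains $\C(E)$. If $\m{G}$ is not birational, its moving part comes from $E$ and $d\,h^0(\m{G})\leq\deg\m{G}$. This is impossible since $3(g-1-2d)>2g-2-2d$.
\end{proof}

Let $Z_0$ be the base divisor of a general representative of $K-2u$, and set $w:=2u+Z_0$. Then $h(K-w)=h(K-2u)\geq g+1-2d$ and $h(w)\geq 2+\deg Z_0$. By Clifford's theorem $\deg w\leq4d-2$.

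\begin{lemma}\label{lemma:one}
For general $x',y'\in X'$, a general representative of $K-w+x'-y'$ is birational and its base divisor has degree at most $1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:base}(2) and Riemann--Roch, $h(K-w+x'-y')=h(K-w)-1$. So Lemma \ref{lemma:birational} gives the birationality. Fix a general representative $\m{G}_0$ of $K-w$. It is base point free and birational. Fix also a non-zero section $s_0$ of $\omega_X\otimes\m{G}_0^{-1}$. All the sections $s$ of $\m{G}_0$ deform along $E$. Hence the forms $ss_0$ are orthogonal to $T_0E$, and they are $1$-forms on $\hat P$.

The triples $(x',y',\m{G})$, with $\m{G}$ representing $K-w+x'-y'$, form an $E$-bundle over $X'\times X'$. For each $x'$ take a general arc in it through $(x',x',\m{G}_0)$. The limit of $H^0(\m{G})$ along the arc is a hyperplane $H_{x'}\subset H^0(\m{G}_0)$. For $s\in H_{x'}$ the form $ss_0$ is orthogonal to the tangent vector of the arc. This means that its pullback by $X'\to\hat P$ vanishes at $x'$. Since $X'$ generates $\hat P$, each hyperplane occurs as $H_{x'}$ for only finitely many $x'$.

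If the general base divisor had degree at least $2$, so would the base divisor of every $H_{x'}$. But such hyperplanes correspond to singular points of the image of $X$ by $|\m{G}_0|$, and there are finitely many of them.
\end{proof}

\begin{lemma}\label{lemma:curve}
For a suitable sign of $\gamma$ there is an isomorphism $\sigma\colon X\to X'$ such that $\dim\rho(P)\leq\frac d2-1$.
\end{lemma}
\begin{proof}
Let $Z$ be the base divisor in Lemma \ref{lemma:one}. We apply Lemma \ref{lemma:key} to $v_1=u+Z_0$ and $v_2=u+Z$. The general points $x',y'$ avoid the finite sets $B^\pm(u+Z_0)$ and $B^\pm(u)$. Hence $Z$ is a point $z$, and $x'\in B^+(u+z)$ or $y'\in B^-(u+z)$. Changing the sign of $\gamma$ exchanges $B^+$ and $B^-$. So we may assume that the constructible set
\[
\{(z,x')\in X\times X'\mid x'\in B^+(u+z)\}
\]
dominates $X'$. Its fibres over $X$ are finite, so it contains an open subset of an irreducible curve $C$ dominating both factors. Let $a$ be the degree of $C$ over $X$.

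For general $z_1,\ldots,z_n\in X$ the class $b=u+\sum z_i$ has degree $g-1$ and $h(b)=h(u+z_i)=h(u)$. By Lemma \ref{lemma:base}(1) the set $B^+(b)$ contains $an$ distinct points. They are base points of a linear system of degree $g-1<2n$. Therefore $a=1$, and $C$ is the graph of an isomorphism $\sigma$.

Moreover every representative of the class $b-\sum\sigma(z_i)$ on $X'$ lies in $W_d(X')$. The closure of the set of these classes is a translate of the $n$-fold sum of the image of $X$ under $\hat\rho$. This sum has dimension at most $d-1<n$, so it is a translate of the abelian variety $\hat\rho(J)$ generated by that image. Hence $W_d(X')$ contains a translate of an abelian variety of dimension $\dim\rho(P)+1$. We conclude by the following result of Debarre and Fahlaoui \cite[Section 3]{DF}:
\begin{equation}\label{eq:DF}
\text{if $k\leq g-1$, an abelian variety in $W_k$ has dimension at most $k/2$.}\qedhere
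\end{equation}
\end{proof}

It remains to show that $\rho=0$. We use Castelnuovo's method for bounding the genus, with the next lemma in place of the general position theorem.

\begin{lemma}\label{lemma:position}
Let $N$ be an ample base point free line bundle on an abelian variety $Y$ of dimension $s$. Let $I\subset Y$ consist of at most $s+1$ points, the difference of any two of which generates a Zariski dense subgroup. Then $I$ imposes independent conditions on $|N\otimes\eta|$ for general $\eta\in\hat Y$.
\end{lemma}
\begin{proof}
Let $\PP_I\to\hat Y$ be the bundle of non-zero linear forms on $(N\otimes\eta)|_I$ up to scalars. Let $R_I\subset\PP_I$ be the closed subset of the forms vanishing on $H^0(N\otimes\eta)$. It is enough to prove that $\dim R_I\leq|I|-2$. If $|I|=1$, then $R_I$ is empty.

Let $|I|\geq2$. Every complete curve $C$ in $\PP_I$ meets one of the divisors $\PP_{I\setminus\{x\}}$. Otherwise $C\to\hat Y$ would be non-constant, and the line bundles on $\hat Y$ defined by the points of $I$ would become isomorphic on $C$. The differences of these points would then lie in the kernel of the non-zero homomorphism from $Y$ to the Jacobian of the normalization of $C$, which is excluded. So each positive dimensional component of $R_I$ meets some $\PP_{I\setminus\{x\}}$. The intersection lies in $R_{I\setminus\{x\}}$, and the bound follows by induction.
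\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:global}(1)]
Suppose that $Y:=\rho(P)\subset J$ has dimension $s\geq1$, and let $N=\m{O}(\Theta)|_Y$. The complement $Y^\perp$ has dimension $g-s>\frac{g-1}2$, so by \eqref{eq:DF} none of its translates lies in $\Theta$. The translates of $\Theta$ by points of $Y^\perp$ give sections of $N$. Hence $N$ is base point free.

Fix $x_0\in\pi^{-1}(0)$. The curve $\tilde X=\{(x,e)\in X\times E\mid\pi(x)=de\}$ is \'etale of degree $d^2$ over $X$. It has a projection $\tilde\pi\colon\tilde X\to E$ of degree $d$ and a map
\[
j\colon\tilde X\longrightarrow P,\qquad (x,e)\mapsto x-x_0-\pi^*e .
\]
The differential of $j$ is that of the Abel--Jacobi map followed by the orthogonal projection onto $T_0P$. The degree on $X$ of a Hermitian form on $T_0J$ is its trace with respect to $\Theta$. As $\rho$ is the difference of two isometries and has rank $s$, we get
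\[
\deg(\rho j)^*N=d^2\operatorname{tr}(\rho^\dagger\rho)\leq 4sd^2,
\]
where $\rho^\dagger$ is the adjoint.

The curve $\rho\phi(\Gamma)$ contains $0$ and generates $Y$, so its very general point generates a dense subgroup. The image under $\rho j$ of a very general fibre of $\tilde\pi$ is therefore a set $\Xi$ of $d$ points whose differences are as in Lemma \ref{lemma:position}. Let $k=\lceil (d-1)/s\rceil$ and let $\eta\in\hat Y$ be general. Given a point of $\Xi$, divide the others into $k$ groups of at most $s$ points. By the lemma, a product of $k$ sections of $N\otimes\eta$ vanishes at all of them and not at the given point.

Thus, if $\m{N}=(\rho j)^*(N\otimes\eta)^k$, the bundle $\tilde\pi_*\m{N}$ is generically generated by global sections. Its degree $\chi(\m{N})=\deg\m{N}-d^2(g-1)$ is then non-negative. By Lemma \ref{lemma:curve},
\[
g-1\leq4sk\leq4(d-2+s)\leq6d-12,
\]
contrary to $g-1\geq6d$. Hence $\rho=0$ and $\pi\simeq\pi'$.
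\end{proof}

\section{A bielliptic construction}\label{sec:example}

Finally we prove part (3) of Theorem \ref{theo:global}. Write $d=2k+2$ with $k\geq3$, and set $E=\C/\Z[i]$ and $a=1+i$. On $S=E\times E$ consider the line bundle $\m{L}=\m{O}(k\cdot0)\boxtimes\m{O}(2\cdot0)$. Its sections embed the quotient $E\times\PP^1$ of $S$ by the involution $(1,-1)$. A general $X\in|\m{L}|$ is smooth of genus $2k+1$ and invariant under this involution. The projections $p_1,p_2\colon X\to E$ have degrees $2$ and $k$, and $p_{2*}p_1^*=0$. Hence
\[
\pi:=p_1+ap_2,\qquad\pi':=p_1-\bar ap_2
\]
are coverings of degree $d$, with ramification divisors of degree $4k=2d-4$.

Both are primitive, since $H_1(X,\Z)\to H_1(S,\Z)$ is onto by the Lefschetz theorem. They are also simple. Indeed, each fibre $\Phi$ of the corresponding maps $S\to E$ is immersed by $|\m{L}|$ birationally onto its image. So the divisors which contain $\Phi$, or meet it in fewer than $d-1$ points, have codimension at least $2$ in $|\m{L}|$, while $\Phi$ depends on one parameter.

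The automorphism $\gamma=1+p_1^*p_{2*}$ of $J$ satisfies $\pi'_*\gamma=\pi_*$, because $2-\bar a=a$. Therefore it maps $P$ isomorphically onto $P'$. For $v\in T_0P$ we have $p_{1*}v=-ap_{2*}v$, and so
\[
|\gamma v|^2=|v|^2+2\operatorname{Re}\langle p_{1*}v,p_{2*}v\rangle+2|p_{2*}v|^2=|v|^2 .
\]
Thus $\gamma$ preserves the polarizations.

Suppose that $\pi\simeq\pi'$. Writing maps to $E$ modulo constants, we have $\pi'\sigma=\varepsilon\pi$ for an automorphism $\sigma$ of $X$ and a unit $\varepsilon\in\Z[i]$. A curve of genus at least $6$ has at most one bielliptic involution, by the Castelnuovo--Severi inequality. So $p_1\sigma=\varepsilon_1p_1$ for a unit $\varepsilon_1$, and
\[
-\bar a\,p_2\sigma=(\varepsilon-\varepsilon_1)p_1+\varepsilon ap_2 .
\]
Taking degrees gives $2k=2|\varepsilon-\varepsilon_1|^2+2k$. Hence $\varepsilon_1=\varepsilon$, and $\sigma$ is induced by an affine automorphism of $S$ with linear part $(\varepsilon,-i\varepsilon)$. Only finitely many such automorphisms preserve $\m{L}$. None of them acts trivially on $|\m{L}|$, since the linear part is not $(1,\pm1)$. So none of them preserves the general $X$, and the two coverings are not isomorphic.

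\end{document}
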